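\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mtop}{\cM_{\mathrm{top}}}
\newcommand{\Mex}{\cM_{\mathrm{ex}}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Components of $\SO(p,q)$-Higgs moduli spaces]
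{The components of the moduli space of $\SO(p,q)$-Higgs bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2<p<q-1$, Aparicio-Arroyo, Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira found all the connected components of the moduli space of $\SO(p,q)$-Higgs bundles and gave a model for the exotic ones. We give a short proof of their whole theorem. The exotic locus is detected by a single line subbundle, and it is open by the implicit function theorem. Further components are excluded by one deformation argument, which is the same at smooth and at singular points, followed by linear algebra in a fibre.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une d\'emonstration courte de la classification des composantes connexes de l'espace de modules des $\SO(p,q)$-fibr\'es de Higgs lorsque $2<p<q-1$, ainsi que de la description des composantes exotiques.
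\end{abstract}

\maketitle

\section{Introduction}

The topological type of the underlying bundle divides a moduli space of Higgs bundles, and with it the corresponding variety of surface group representations, into open and closed pieces. For some real groups these pieces are disconnected. Split groups \cite{Hit92} and Hermitian groups supplied the first examples. Aparicio-Arroyo, Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira added the groups $\SO(p,q)$ with $2<p<q-1$, which belong to neither class. Their theorem, announced in \cite{Note} and proved in \cite{Full}, constructs $2^{2g+1}$ exotic components, gives a model for each, and shows that every other component contains a Higgs bundle with zero Higgs field. This note contains a short proof of all three assertions.

The proof in \cite{Full} maps the model into the moduli space. The image is shown to be open by a vanishing theorem for obstructions and a comparison of Kuranishi models, and closed by properness of the Hitchin fibration. Other components are excluded by classifying the local minima of the Hitchin function, with separate arguments at stable and at strictly polystable points. The existence half has since been extended to other groups by means of magical $\mathfrak{sl}_2$-triples \cite{Cayley}, lifted to moduli stacks \cite{CHY}, and approached through positive representations \cite{BP,GLW}. For the non-existence half we know of no proof other than that of \cite{Full}.

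We shorten both halves. For existence we work from the moduli space towards the model. A semistable Higgs bundle $(V,W,\eta)$ turns out to be exotic exactly when $V$ contains $K^{p-1}$, up to a twist of order two. This condition is closed by semicontinuity. It is open because, in each fibre, the inclusion is a nondegenerate solution of $p$ quadratic equations in $p$ unknowns. The model is then read off from a Gram matrix.

For non-existence we do not classify local minima. On each component we choose a minimum whose simple summands are pairwise non-isomorphic, and we deform it once. This shows that some summand takes part in no even, positive-weight element of the pointwise centralizer of the Higgs field. That condition alone produces the subbundle $K^{p-1}$, and it also yields the connectedness of the models. No local description of the moduli space is needed in either half.

Several ingredients are borrowed. The model is that of \cite{Note,Full}, and it extends Collier's work on $\SO(p,p+1)$ \cite{Collier}. Baraglia and Schaposnik \cite{BS} studied the pair $(V,\eta\eta^*)$ on regular Hitchin fibres, and their candidates for the exotic components have trivial spectral line bundle. The section $v$ in Section~\ref{sec:exist} plays the role of such a trivialization, on all fibres at once. Minimizing the $L^2$-norm of the Higgs field is Hitchin's method \cite{Hit87,Hit92}. The grading of a fixed point, and the idea of exhibiting it as the limit at infinity of another orbit, come from Simpson \cite[\S4]{Sim92}, \cite[II, \S11]{Sim94}. Lemma~\ref{lem:coh} is a form of the Riemann--Roch estimate of Bradlow, Garc\'ia-Prada and Gothen \cite[\S4]{BGG}, and \eqref{eq:kur} is a finite version of Kuranishi's recursion.

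\section{The main result}

Fix a closed Riemann surface $\Sigma$ of genus $g\geq2$, with canonical bundle $K$. Throughout, $2<p<q-1$ and $n=q-p+1$, so that $n\geq3$.

\begin{definition}
Let $L$ be a line bundle. An $L$-twisted $\SO(r,s)$-Higgs bundle $(V,W,\eta)$ consists of orthogonal bundles $V$ and $W$ of ranks $r$ and $s$, an isometry $\det V\cong\det W$ called the orientation, and a holomorphic map $\eta:W\to V\otimes L$. If no twist is mentioned, then $L=K$.
\end{definition}

We write $(E,Q)$ for the orthogonal sum $V\perp W$, and we put
\[
\Phi=\begin{pmatrix}0&\eta\\-\eta^*&0\end{pmatrix}:E\to E\otimes L ,
\]
where $\eta^*$ is the transpose of $\eta$. The splitting $E=V\oplus W$ is a $\Z_2$-grading, and $\Phi$ is odd and skew. In general, a \emph{graded Higgs bundle} is a $\Z_2$-graded vector bundle with an odd Higgs field. The semistable ones of degree zero, with even morphisms, form an abelian category of finite length. The words \emph{subobject}, \emph{simple} and \emph{Jordan--H\"older factor} refer to this category. Polystable objects are semisimple in it, since the even part of a projection onto a subobject is again such a projection.

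We denote the moduli spaces of polystable objects, with their reduced structures, by $\cM_L(\SO(r,s))$, and we abbreviate $\cM=\cM_K(\SO(p,q))$. We use three standard facts about Higgs bundles.

\begin{itemize}
\item[(S1)] The triple $(V,W,\eta)$ is semistable, or polystable, exactly when the Higgs vector bundle $(E,\Phi)$ is. In an algebraic or holomorphic family, the members which are not semistable form a closed subvariety of the base. The moduli space is a good quotient of a variety carrying a locally universal family of semistable objects, and it corepresents semistable families over reduced bases. Holomorphic semistable families induce holomorphic maps to it. A semistable object and its polystable representative have the same Jordan--H\"older factors. See \cite{GGM,Schmitt,Sim94}.

\item[(S2)] If $(E,\Phi)$ is a polystable Higgs bundle, then so is $\End E$ \cite{Sim92}.

\item[(S3)] The Hitchin function $f=\|\Phi\|^2_{L^2}$, computed in the harmonic metric, is continuous and proper on $\cM$. The function $\lambda\mapsto f(E,\lambda\Phi)$ is strictly increasing for $\lambda>0$, unless the Higgs vector bundles $(E,\lambda\Phi)$ are all isomorphic. (Indeed $f$ is additive over direct sums, and on a moduli space of stable Higgs vector bundles scaling is its gradient flow.) See \cite{Hit87,Hit92}.
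\end{itemize}

Let $\cM^{a,b,c}\subset\cM$ be the open and closed subset on which $sw_1(V)=a$, $sw_2(V)=b$ and $sw_2(W)=c$. Here $a\in H^1(\Sigma,\Z_2)=\Z_2^{2g}$ and $b,c\in\Z_2$. The next statement is well known; the argument goes back to Ramanathan \cite{Ram}.

\begin{proposition}\label{prop:top}
In each rank $r\geq3$ there are polystable orthogonal bundles with any prescribed $sw_1$ and $sw_2$. Any two semistable orthogonal bundles of rank $r$ with the same classes lie in a connected holomorphic family of semistable ones. Consequently the locus $\eta=0$ in $\cM^{a,b,c}$ is non-empty and connected.
\end{proposition}

\begin{proof}
Squares vanish in $H^1(\Sigma,\Z_2)$. Hence the sum of the orthogonal line bundles with classes $a+u$, $a+u'$, $a+u+u'$, $0,\dots,0$ has $sw_1=a$ and $sw_2=uu'$, and $uu'$ is arbitrary. Two bundles with the same classes are given by two $\dbar$-operators on one smooth orthogonal bundle. If both are semistable, then on the complex line joining them semistability fails only on a discrete set. Finally, a sum of orthogonal line bundles has an isometry of determinant $-1$, so the choice of orientation creates no further components.
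\end{proof}

Let $\Mtop$ be the union of the $2^{2g+2}$ components of $\cM$ which meet the locus $\eta=0$. We write a $K^p$-twisted $\SO(1,n)$-Higgs bundle as $(I,W_0,\mu)$, and we let $\cM^{a,c}_{K^p}(\SO(1,n))$ be the locus where $sw_1(W_0)=a$ and $sw_2(W_0)=c$. Since $\cM_{K^{2j}}(\SO_0(1,1))=H^0(K^{2j})$, we may put
\[
B=\prod_{j=1}^{p-1}\cM_{K^{2j}}(\SO_0(1,1))=\bigoplus_{j=1}^{p-1}H^0(K^{2j}).
\]

\begin{theorem}[Main Theorem of \cite{Note}]\label{thm:main}
Let $2<p<q-1$. For every $(a,c)\in\Z_2^{2g}\times\Z_2$ there is a connected component of $\cM$, disjoint from $\Mtop$, which is isomorphic to
\[
\cM^{a,c}_{K^p}(\SO(1,q-p+1))\times B .
\]
It lies in $\cM^{a,0,c}$ if $p$ is odd and in $\cM^{0,0,c}$ if $p$ is even. These components are distinct, and together with those of $\Mtop$ they exhaust $\cM$.
\end{theorem}

\begin{corollary}
The number of connected components of $\cM$ is $3\cdot2^{2g+1}$.
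\end{corollary}

\section{What is actually proved}

\begin{definition}
A semistable $\SO(p,q)$-Higgs bundle is \emph{extremal} if there is a nonzero map $v:IK^{p-1}\to V$ for some line bundle $I$ with $I^2\cong\cO$. We write $\Mex\subset\cM$ for the set of extremal polystable objects.
\end{definition}

The Main Theorem follows from two statements, proved in Sections \ref{sec:exist} and \ref{sec:none} respectively.

\begin{theorem}\label{thm:A}
The set $\Mex$ is open and closed, it contains no point with $\eta=0$, and there is an isomorphism of varieties
\[
\Psi:\cM_{K^p}(\SO(1,n))\times B\longrightarrow\Mex .
\]
The image of $\cM^{a,c}_{K^p}(\SO(1,n))\times B$ lies in $\cM^{a,0,c}$ if $p$ is odd and in $\cM^{0,0,c}$ if $p$ is even.
\end{theorem}

\begin{theorem}\label{thm:B}
Every connected component of $\cM$ contains a point with $\eta=0$ or a point of the form $\Psi((I,W_0,0),0)$.
\end{theorem}

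\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:A}, the sets $\Mex^{a,c}=\Psi(\cM^{a,c}_{K^p}(\SO(1,n))\times B)$ are open and closed, lie in the stated sectors, and are disjoint from each other and from $\Mtop$. Since $n\geq3$, Proposition~\ref{prop:top} shows that the points $\Psi((I,W_0,0),0)$ in $\Mex^{a,c}$ form a non-empty connected set. By Theorem~\ref{thm:B}, every component of $\Mex^{a,c}$ meets this set, so $\Mex^{a,c}$ is connected. By the same theorem, every component outside $\Mex$ belongs to $\Mtop$.
\end{proof}

\section{The exotic components}\label{sec:exist}

Put $d=2p-2$. Given $v:IK^{p-1}\to V$, put
\[
L_i=IK^{p-1-i},\qquad v_i=\Phi^iv:L_i\to E .
\]

\subsection{The extremal locus is open and closed}

\begin{lemma}\label{lem:frame}
For an extremal Higgs bundle, $(v_0,v_2,\dots,v_d):L_0\oplus L_2\oplus\dots\oplus L_d\to V$ is an isomorphism. Moreover $Q(v,\Phi^iv)=0$ for $i<d$, and $Q(v,\Phi^dv)$ vanishes nowhere.
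\end{lemma}

\begin{proof}
Let $r$ be the largest integer such that $v_0,\dots,v_{r-1}$ are generically independent. The saturation of their image is $\Phi$-invariant, so semistability gives
\[
0\geq\sum_{i<r}\deg L_i=(g-1)\,r\,(2p-1-r).
\]
Thus $r\geq d+1$. The map in the statement is therefore generically injective. Its source and target have rank $p$ and degree $0$, so it is an isomorphism. For $i<d$ we have $Q(v,\Phi^iv)\in H^0(K^{i-d})=0$. So the nowhere vanishing section $v$ is orthogonal to $v_0,v_2,\dots,v_{d-2}$. As $Q$ is nondegenerate on $V$, it is nowhere orthogonal to $v_d$.
\end{proof}

In particular $\eta\neq0$. The splitting also shows that $v(L_0)$ is the only line subbundle of $V$ of degree $(p-1)(2g-2)$, and that $\dim H^0(V\otimes IK^{1-p})=1$.

\begin{lemma}\label{lem:open}
Fix $I$ with $I^2\cong\cO$. In a family of semistable $\SO(p,q)$-Higgs bundles over a variety $T$, the set of $\tau\in T$ with $H^0(V_\tau\otimes IK^{1-p})\neq0$ is a union of connected components of $T$.
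\end{lemma}

\begin{proof}
The set is closed by semicontinuity. We show that it is open in the classical topology. Let $v$ be a nonzero section at $\tau_0$, scaled so that $Q(v,\Phi^dv)=1$. In the fibre of $V_\tau\otimes IK^{1-p}$ at $z\in\Sigma$, consider the $p$ equations
\begin{equation}\label{eq:quadrics}
Q(u,u)=Q(u,\Phi^2u)=\dots=Q(u,\Phi^{d-2}u)=0,\qquad Q(u,\Phi^du)=1 .
\end{equation}
The last one makes sense because its left side takes values in the trivial bundle. At $(z,\tau_0)$ the vector $v(z)$ is a solution. Since $\Phi^2$ is symmetric, the derivative of the system there is
\[
\dot u\longmapsto 2\bigl(Q(\dot u,v_0),Q(\dot u,v_2),\dots,Q(\dot u,v_d)\bigr),
\]
which is invertible by Lemma~\ref{lem:frame}. By the implicit function theorem and the compactness of $\Sigma$, for $\tau$ near $\tau_0$ and for every $z$ the system \eqref{eq:quadrics} has a unique solution near $v(z)$, and this solution is holomorphic in $z$. It is a nonzero section of $V_\tau\otimes IK^{1-p}$.
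\end{proof}

\subsection{The model}\label{sec:model}

Start with an extremal Higgs bundle. To remove all choices, let $L_0\subset V$ be the unique line subbundle of degree $(p-1)(2g-2)$, let $v$ be its inclusion, and give $I=L_0K^{1-p}$ the orthogonal structure $Q(v,\Phi^dv)$. Define
\[
m_k=Q(v,\Phi^{d+k}v)\in H^0(K^k).
\]
Then $m_0=1$, and $m_k=0$ if $k$ is negative or, since $\Phi$ is skew, if $k$ is odd. For $0\leq i,j\leq d$ we have
\begin{equation}\label{eq:gram}
Q(v_i,v_j)=(-1)^im_{i+j-d},\qquad Q(v_i,\Phi v_j)=(-1)^im_{i+j+1-d}.
\end{equation}
Both matrices are determined by $m=(m_2,m_4,\dots,m_d)\in B$. The first is anti-triangular with anti-diagonal entries $(-1)^i$, so its determinant is $1$. Hence the $v_i$ embed $L_0\oplus\dots\oplus L_d$ as a nondegenerate subbundle of $E$ which contains $V$, and
\begin{equation}\label{eq:split}
E=(L_0\oplus L_1\oplus\dots\oplus L_d)\perp W_0
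\end{equation}
for an orthogonal subbundle $W_0\subset W$ of rank $n$. The determinant of the first summand is identified isometrically with $I^{d+1}=I$. Thus an orientation of $(V,W)$ is the same as an isometry $I\cong\det W_0$. The remaining entries of the skew form $Q(\cdot,\Phi\,\cdot)$ are
\begin{equation}\label{eq:mu}
Q(w,\Phi w')=0,\qquad Q(w,\Phi v_j)=0\quad(j<d),\qquad Q(w,\Phi v_d)=\mu(w)
\end{equation}
for $w,w'\in W_0$, where the last equation defines $\mu:W_0\to IK^p$. We have obtained a $K^p$-twisted $\SO(1,n)$-Higgs bundle $(I,W_0,\mu)$ and a point $m\in B$.

Conversely, let $(I,W_0,\mu)$ and $m$ be arbitrary. Define $E$ by \eqref{eq:split}, and let $v_i$ be the inclusion of $L_i$. Let $V$ be the sum of the $L_i$ with $i$ even, and let $W$ be the sum of the other terms. Then \eqref{eq:gram} and \eqref{eq:mu} define a nondegenerate symmetric form $Q$ with $V\perp W$, and an odd skew field $\Phi$. We have $\Phi v_j=v_{j+1}$ for $j<d$, because both sides pair in the same way with all of $E$. So the two constructions are mutually inverse, once we know that they match semistable objects.

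\begin{lemma}\label{lem:ss}
The Higgs bundle built from $((I,W_0,\mu),m)$ is semistable if and only if $(I,W_0,\mu)$ is.
\end{lemma}

\begin{proof}
On either side, semistability can be tested on graded isotropic invariant subbundles. Indeed, a maximal destabilizing subbundle $N$ is graded because it is unique. It is isotropic because $Q$ induces a morphism $N\to N^*$ from a semistable Higgs bundle of positive slope to one of negative slope. Since $I$ has no nonzero isotropic subbundle, $(I,W_0,\mu)$ is semistable if and only if
\begin{equation}\label{eq:test}
\text{every isotropic subsheaf of $\ker\mu$ has degree at most $0$.}
\end{equation}
Now $\ker\eta\subset W$ is the orthogonal of $v_1,v_3,\dots,v_{d-1}$ and $\Phi v_d$, so $\ker\eta=\ker\mu$. Thus semistability of $(E,\Phi)$ implies \eqref{eq:test}.

For the converse, let $S\subset V$ be a $\Phi^2$-invariant subbundle of rank $r<p$. The image of $v$ is a cyclic vector for $\Phi^2$ in each fibre of $V/S$, so $V/S\cong L_0\oplus L_2\oplus\dots\oplus L_{2(p-r-1)}$. Hence $\deg S=-(2g-2)r(p-r)$, and
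\[
\deg S\leq\deg(S\otimes K)\leq0 .
\]
By saturation, these inequalities hold for all $\Phi^2$-invariant subsheaves of $V$ of rank less than $p$. Let $N_V\oplus N_W\subset E$ be graded, isotropic and invariant. The inequalities apply to $N_V$ and to $\eta(N_W)\otimes K^{-1}\subset N_V$. Together with \eqref{eq:test} they give
\[
\deg(N_V\oplus N_W)=\deg N_V+\deg\eta(N_W)+\deg(N_W\cap\ker\eta)\leq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\cM$ as a good quotient of a variety $R$, as in (S1). By Lemma~\ref{lem:open}, the extremal locus in $R$ and its complement are disjoint invariant closed sets. Their images are therefore disjoint and closed. So $\Mex$ is open and closed, and it corepresents families of extremal objects. Lemma~\ref{lem:frame} shows that $\eta\ne0$ on it.

In a family of extremal objects over a connected reduced base, the class of $I$ is constant by Lemma~\ref{lem:open}, and $\dim H^0(V_\tau\otimes IK^{1-p})=1$. By Grauert's theorem the lines $L_0\subset V_\tau$ form a line subbundle of the family. Hence both constructions of \S\ref{sec:model} apply to families, and they are compatible with isomorphisms and base change. By Lemma~\ref{lem:ss}, the varieties $\Mex$ and $\cM_{K^p}(\SO(1,n))\times B$ corepresent isomorphic functors. This gives $\Psi$.

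To compute the Stiefel--Whitney classes we may take $m=0$. Then $L_0\oplus\dots\oplus L_d$ is the orthogonal sum of $L_{p-1}=I$ and the hyperbolic planes $L_i\oplus L_i^{-1}$ with $i<p-1$. These planes have trivial classes, because $\deg L_i$ is even. The line $I$ has $sw_1(I)=a$, and it lies in $V$ for odd $p$ and in $W$ for even $p$. Since $a^2=0$, the classes are as stated.
\end{proof}

\section{There are no other components}\label{sec:none}

\subsection{A convenient minimum}

\begin{lemma}\label{lem:multfree}
On each connected component of $\cM$, the function $f$ attains its minimum at a point whose simple summands are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
A minimum $E$ exists by (S3). Let $N\subset E$ be a maximal isotropic subobject. By semisimplicity $E\cong(N\oplus N^*)\perp E'$, where $N\oplus N^*$ is hyperbolic and $E'$ has no nonzero isotropic subobject. No simple object $S$ occurs twice in $E'$. Otherwise, restricting $Q$ along the embeddings $S\to S\oplus S$ would give a quadratic form on $\C^2$ with values in the space of morphisms $S\to S^*$. That space has dimension at most one, so some copy of $S$ would be isotropic.

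Write $N=\bigoplus N_i$ with $N_i$ simple, and replace each $N_i\oplus N_i^*$ by $(N_i\otimes M_i)\oplus(N_i\otimes M_i)^*$ with $M_i\in\mathrm{Pic}^0(\Sigma)$. The component is unchanged, and so is $f$, because the $M_i$ are unitary flat. For general $M_i$, the new summands are distinguished from one another and from those of $E'$ by their determinants.
\end{proof}

By (S3), a minimum of $f$ on a component satisfies the hypothesis of the next lemma.

\begin{lemma}\label{lem:weights}
Let $E$ be a polystable $\SO(p,q)$-Higgs bundle such that $(E,\Phi)\cong(E,2\Phi)$ as Higgs vector bundles. Then there is an even, skew, diagonalizable $\gamma\in H^0(\End E)$ with rational eigenvalues, called \emph{weights}, which has the following properties.
\begin{enumerate}
\item $[\gamma,\Phi]=\Phi$, that is, $\Phi$ raises weights by one.
\item Every endomorphism of $(E,\Phi)$, even or odd, commutes with $\gamma$.
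\item On a simple summand $F$ we have $\tr(\gamma|_F)=0$, and the weights of $F$ form a string $s,s+1,\dots,t$. The weight bundles $F_s,\dots,F_t$ lie alternately in $V$ and $W$, and the maps $\Phi:F_{j-1}\to F_j\otimes K$ between them are nonzero.
\end{enumerate}
In particular $[E]\in\cM$ is fixed by scaling, the isomorphisms being $\lambda^\gamma$ for $\lambda>0$.
\end{lemma}

\begin{proof}
Let $h$ be an automorphism of $E$ with $h\Phi=2\Phi h$. The endomorphism equal to $\log_2|\nu|$ on the generalized $\nu$-eigenbundle of $h$ satisfies (1). So the solutions of (1) form an affine space over the algebra $\cA$ of all endomorphisms of $(E,\Phi)$. By polystability $\cA$ is a product of matrix algebras, and the form $\tr_E(rr')$ is nondegenerate on it. Hence exactly one solution $\gamma$ satisfies $\tr(\gamma r)=0$ for all $r\in\cA$.

By uniqueness, $\gamma$ is fixed by minus the transposition, by conjugation by $1_V\oplus(-1_W)$, and by conjugation by the units of $\cA$, which span $\cA$. So $\gamma$ is skew and even, and (2) holds. Taking for $r$ a projection onto $F$, we see that $\gamma$ preserves $F$ and has trace zero on it.

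The nilpotent part of $\gamma|_F$ is even and commutes with $\Phi$, so it vanishes by Schur's lemma. Since $\Phi$ raises the weight by one and changes the parity, the rest of (3) follows from the indecomposability of $F$. The weights of $F$ differ by integers and have sum zero, counted with multiplicity, so they are rational.
\end{proof}

For the rest of this section, $E$ is a minimum as in Lemma~\ref{lem:multfree}, and $\Phi\neq0$. A \emph{summand} means a simple summand of $E$, and subscripts on bundles denote weights. The form $Q$ pairs $E_s$ with $E_{-s}$, and it pairs each summand $F$ with exactly one summand, which we denote by $F^*$. Call $F$ \emph{active} if $\Phi|_F\neq0$. The top weight of an active summand is positive. An inactive summand has weight zero and lies in $V$ or in $W$.

\subsection{One deformation}

Identify $\Lambda^2E$ with the bundle of skew endomorphisms of $E$. Its even part is $\Lambda^2V\oplus\Lambda^2W$, and $\Phi$ acts on it as a derivation. It is the direct sum, over unordered pairs of summands, of the Higgs subbundles $F\wedge G$. Here $F\wedge G\cong F\otimes G$ if $F\neq G$, and $F\wedge F=\Lambda^2F$.

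\begin{definition}
Two summands $F$ and $G$, possibly equal, are \emph{linked} if some fibre of $F\wedge G$ contains a nonzero even element of positive weight which is killed by $\Phi$.
\end{definition}

Let $Y$ be one of the bundles $\End E$, $F\wedge G$ or $\Hom(F,E)$, with even and odd parts $Y^\pm$. The Dolbeault resolution of $\theta_k=[\Phi,\cdot\,]:Y^+_k\to Y^-_{k+1}\otimes K$ is the complex
\[
C_k^\bullet(Y):\qquad
\Omega^0(Y_k^+)\xrightarrow{\ D\ }\Omega^{0,1}(Y_k^+)\oplus\Omega^{1,0}(Y_{k+1}^-)\xrightarrow{\ D\ }\Omega^{1,1}(Y_{k+1}^-),
\]
where $D=\dbar+[\Phi,\cdot\,]$. We say that its elements have weight $k$. These weights add under composition.

\begin{lemma}\label{lem:coh}
We have $H^2(C^\bullet_k(F\wedge G))=0$ for all $k>0$. If $F$ and $G$ are linked, then $H^1(C_k^\bullet(F\wedge G))\neq0$ for some $k>0$.
\end{lemma}

\begin{proof}
By Serre duality, $H^2(C_k^\bullet(\End E))$ is dual to the space of odd endomorphisms of $(E,\Phi)$ which lower weights by $k+1$. This space is zero by Lemma~\ref{lem:weights}(2). The first claim follows, since $F\wedge G$ is a direct summand of $\End E$.

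If $F$ and $G$ are linked, then for $Y=F\wedge G$ and some $k>0$ the map $\theta_k$ fails to be injective on some fibre. There is an exact sequence
\[
0\to H^1(\ker\theta_k)\to H^1(C_k^\bullet(Y))\to H^0(\coker\theta_k)\to0 .
\]
The sheaf $\ker\theta_k$ is an invariant subsheaf of $\End E$, so its degree is at most $0$ by (S2). If it is nonzero, the left term is nonzero by Riemann--Roch. If it is zero, then $\coker\theta_k$ has torsion, and the right term is nonzero.
\end{proof}

\begin{proposition}\label{prop:unlinked}
Some active summand is linked to no summand.
\end{proposition}

\begin{proof}
Let $J$ be the set of summands which are active or are linked to some summand. It is non-empty, and we claim that it is closed under $F\mapsto F^*$. The dual of an active summand is active. If $F$ is inactive, then $F$ and $F^*$ can only be linked to active summands, and they are linked to the same ones, because both have weight zero, zero Higgs field and the same parity. This proves the claim. Hence $E=E_J\perp E_J^\perp$, where $E_J=\bigoplus_{F\in J}F$. It suffices to find a member of $J$ which is linked to no summand.

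\smallskip
\emph{The deformation.} For each linked pair $\{F,G\}$, use Lemma~\ref{lem:coh} to choose a non-exact cocycle in $C^1_k(F\wedge G)$ for some $k>0$. Let $\xi=\sum_{k>0}\xi_k$ be the sum of these cocycles, sorted by weight. By the same lemma, each map $D:C_k^1(F\wedge G)\to C^2_k(F\wedge G)$ with $k>0$ has a linear right inverse. Let $P$ be the direct sum of these right inverses.

Let $\iota:X\to E$ be the inclusion of a summand. Composition with $\iota$ kills $F\wedge G$ unless $X^*\in\{F,G\}$, and it identifies $X^*\wedge G$ with a direct summand of the Higgs bundle $\Hom(X,G)$. Therefore:
\begin{itemize}
\item[(a)] if $\xi_k\iota$ is exact in $C^\bullet_k(\Hom(X,E))$, then $\xi_k\iota=0$;
\item[(b)] if $\xi\iota=0$, then $X^*$ is linked to no summand;
\item[(c)] if $\beta\iota=0$, then $(P\beta)\iota=0$.
\end{itemize}

Only finitely many weights occur, so the recursion
\begin{equation}\label{eq:kur}
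\alpha_k=\xi_k-P\Bigl(\sum_{i+j=k,\ i,j>0}\alpha_i\wedge\alpha_j\Bigr)\qquad(k>0)
\end{equation}
defines a form $\alpha=\sum_{k>0}\alpha_k$ with values in $\Lambda^2E_J$. It satisfies $D\alpha+\alpha\wedge\alpha=0$, weight by weight. Hence for every $s\geq0$ the $(0,1)$ and $(1,0)$ parts of
\[
\dbar+\Phi+\sum_{k>0}s^k\alpha_k
\]
are the holomorphic structure and the Higgs field of an $\SO(p,q)$-Higgs bundle $E(s)$. This family is polynomial in a root of $s$, and $E(0)=E$. For $s>0$, conjugation by $s^\gamma$ shows that $E(s)$ is isomorphic to $E(1)$ with its Higgs field multiplied by $1/s$. As $E(s)$ is semistable for small $s$, it is semistable for all $s$.

\smallskip
\emph{Minimality.} The scaling orbit of $[E(1)]\in\cM$ thus tends to $[E]$ as the scaling factor tends to infinity. In particular it lies in the component of $[E]$. If $f$ were strictly increasing along this orbit, we would have $f([E(1)])<f([E])$, which is impossible. So $[E(1)]$ is fixed by scaling, by (S3) and Lemma~\ref{lem:weights}, and therefore $[E(1)]=[E]$.

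By (S1), $E(1)$ and $E$ have the same Jordan--H\"older factors. The summand $E_J^\perp$ has not been deformed, so the factors of the deformed $E_J$ are the members of $J$. Hence some $X\in J$ embeds in $E(1)$. That is, there is a nonzero even section $u$ of $\Hom(X,E)$ with
\begin{equation}\label{eq:u}
Du+\alpha u=0 .
\end{equation}

\smallskip
\emph{The lowest weight.} The component of $u$ of lowest weight is killed by $D$, so it is a morphism $X\to E$. Since the summands are pairwise non-isomorphic, every such morphism is a multiple of the inclusion $\iota$. We may thus assume that $u=\iota+\sum_{k>0}u_k$.

We show by induction on $k>0$ that $\xi_k\iota$, $\alpha_k\iota$ and $u_k$ all vanish. Assume this for all smaller positive weights. Then \eqref{eq:kur} and (c) give $\alpha_k\iota=\xi_k\iota$, and the weight $k$ part of \eqref{eq:u} becomes
\[
Du_k+\xi_k\iota=0 .
\]
By (a), $\xi_k\iota=0$. So $u_k$ is a morphism $X\to E$ of nonzero weight, and it vanishes. This completes the induction. By (b), the summand $X^*\in J$ is linked to no summand.
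\end{proof}

\subsection{Linear algebra in a fibre}\label{sec:fibre}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Given a component, choose $E$ as in Lemma~\ref{lem:multfree}. We may assume that $\Phi\neq0$. Let $F$ be the summand given by Proposition~\ref{prop:unlinked}, and put $F\wedge E=\bigoplus_GF\wedge G$. Then, in every fibre,
\begin{equation}\label{eq:star}
\text{$\Phi$ kills no nonzero even element of $F\wedge E$ of positive weight.}
\end{equation}
Let $t>0$ be the top weight of $F$. Let $U$ be whichever of $V$ and $W$ contains $F_t$, and let $U'$ be the other. Call a point of $\Sigma$ \emph{good} if $\Phi:F_{t-1}\to F_t\otimes K$ is nonzero there. Good points exist by Lemma~\ref{lem:weights}(3). In the next two steps we work in a single fibre and trivialize $K$ there.

\smallskip
\emph{Step 1: the fibre at a good point.} Choose $x\in F_{t-1}$ with $\Phi x\neq0$, and note that $\Phi^2x=0$. Suppose that $y\in U_s$, with $s>-t$, satisfies $\Phi^2y=0$. The element
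\[
\Phi x\wedge y-x\wedge\Phi y\ \in\ \Lambda^2U\oplus\Lambda^2U'
\]
lies in $F\wedge E$, has weight $t+s>0$, and is killed by $\Phi$. By \eqref{eq:star} it is zero, so $y$ is a multiple of $\Phi x$.

Thus the kernel of the nilpotent operator $\Phi^2$ on $U_{>-t}$ is a line of weight $t$. It follows that $U_{>-t}$ is a single Jordan block, that is, a chain of lines
\[
U_{t-2r}\xrightarrow{\ \sim\ }\cdots\xrightarrow{\ \sim\ }U_{t-2}\xrightarrow{\ \sim\ }U_t=F_t
\]
for some $r\geq0$. By duality the rest of $U$ is the line $U_{-t}$, so $\rk U=r+2$. Since $\rk U\geq3$, we have $r\geq1$. The second smallest weight $t-2r$ of $U$ is the negative of the second largest weight $t-2$. Hence $t=r+1=\rk U-1$.

The map $\Phi^2:U_{-t}\to U_{2-t}$ is the transpose of $\Phi^2:U_{t-2}\to U_t$, so it is also an isomorphism. Therefore
\begin{equation}\label{eq:iso}
\Phi^{2t}:U_{-t}\to U_t\quad\text{is an isomorphism at every good point.}
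\end{equation}
Moreover $\Phi$ embeds $U_{<t}$ in $U'$, so $\rk U'\geq\rk U-1$. Since $p<q-1$, this forces $U=V$ and $t=p-1\geq2$.

\smallskip
\emph{Step 2: every point is good.} Consider the fibre at a point which is not good. There the line $V_t=F_t$ meets the image of $\Phi$ trivially. So $Z=\ker(\Phi|_W)$ has dimension at least $q-(p-1)\geq3$, and it contains $W_{\geq t-1}$.

Choose $0\neq x\in F_{t-1}\subset Z$. If $y\in Z$ has weight greater than $1-t$, then $x\wedge y=0$ by \eqref{eq:star}. Thus $Z_{>1-t}$ has dimension at most one. It contains $W_{\geq t-1}$, because $t-1>1-t$. By duality, $W_{\leq1-t}$ also has dimension at most one. Hence $\dim Z\leq2$, a contradiction.

\smallskip
\emph{Conclusion.} By Step 2 and \eqref{eq:iso}, $\Phi^{2t}$ is an isomorphism of line bundles
\[
V_{-t}\longrightarrow V_t\otimes K^{2t}=V_{-t}^{-1}\otimes K^{2p-2}.
\]
So $V_{-t}=IK^{p-1}$ with $I^2\cong\cO$, and $E$ is extremal, with $v$ the inclusion of $V_{-t}$. Since $d=2t$, the map $v_d$ takes values in $F_t$, and so $\Phi v_d=0$. In the notation of \S\ref{sec:model} this gives $\mu=0$ and $m=0$. Thus $[E]=\Psi((I,W_0,0),0)$.
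\end{proof}

\section{Special cases}

The argument shows why the excluded signatures behave differently. Apart from the topological classification of orthogonal bundles, the hypothesis $2<p<q-1$ is needed only in \S\ref{sec:fibre}. If $p=2$, Step 1 allows $\rk U=2$, which leaves room for the components with intermediate Toledo invariant. If $q=p+1$, it allows $U=W$, which is what happens in the additional components found in \cite{Collier}. We do not reprove the results for these cases, which lie outside Theorem~\ref{thm:main}; see \cite{Note,Full}.

\begin{thebibliography}{99}

\bibitem{Note} M.~Aparicio-Arroyo, S.~Bradlow, B.~Collier, O.~Garc\'ia-Prada, P.~B.~Gothen and A.~Oliveira, \emph{Exotic components of $\SO(p,q)$ surface group representations, and their Higgs bundle avatars}, C.~R. Math. Acad. Sci. Paris \textbf{356} (2018), 666--673; arXiv:1801.08561.

\bibitem{Full} M.~Aparicio-Arroyo, S.~Bradlow, B.~Collier, O.~Garc\'ia-Prada, P.~B.~Gothen and A.~Oliveira, \emph{$\SO(p,q)$-Higgs bundles and higher Teichm\"uller components}, Invent. Math. \textbf{218} (2019), 197--299; arXiv:1802.08093.

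\bibitem{BS} D.~Baraglia and L.~P.~Schaposnik, \emph{Cayley and Langlands type correspondences for orthogonal Higgs bundles}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1708.08828.

\bibitem{BP} J.~Beyrer and M.~B.~Pozzetti, \emph{Positive surface group representations in $\mathrm{PO}(p,q)$}, arXiv:2106.14725.

\bibitem{Cayley} S.~Bradlow, B.~Collier, O.~Garc\'ia-Prada, P.~B.~Gothen and A.~Oliveira, \emph{A general Cayley correspondence and higher rank Teichm\"uller spaces}, Ann. of Math. (2) \textbf{200} (2024), 803--892.

\bibitem{BGG} S.~Bradlow, O.~Garc\'ia-Prada and P.~B.~Gothen, \emph{Surface group representations and $\mathrm{U}(p,q)$-Higgs bundles}, J. Differential Geom. \textbf{64} (2003), 111--170.

\bibitem{CHY} E.~Y.~Chen, E.~Hsiao and M.~Yang, \emph{(BAA)-branes from higher Teichm\"uller theory}, arXiv:2508.09562.

\bibitem{Collier} B.~Collier, \emph{$\SO(n,n+1)$-surface group representations and their Higgs bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020).

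\bibitem{GGM} O.~Garc\'ia-Prada, P.~B.~Gothen and I.~Mundet i Riera, \emph{The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations}, arXiv:0909.4487.

\bibitem{GLW} O.~Guichard, F.~Labourie and A.~Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

\bibitem{Hit87} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{Hit92} N.~J.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem{Ram} A.~Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.

\bibitem{Schmitt} A.~H.~W.~Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem{Sim92} C.~T.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

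\bibitem{Sim94} C.~T.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129, and \textbf{80} (1994), 5--79.

\end{thebibliography}

\end{document}
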